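# Static black holes in equilibrium with matter: necessary and sufficient conditions on a nonlinear equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which matter can rest on a regular static spherical horizon of any order, in four or more dimensions, when the density and pressures obey an arbitrary analytic equation of state. The conditions obtained are necessary and sufficient. A perfect fluid allows simple horizons only. Anisotropic matter allows every order, but degenerate horizons select a new discrete set of equations of state. For a double horizon in four dimensions, $dp_r/d\rho=-(\rho+kp_\perp)/(\rho+k^2p_\perp)$ there, with $k$ a positive integer. For generic matter on such a horizon, spherical symmetry follows from the field equations and need not be assumed. We also find when matter obeying the strong energy condition forms a finite shell on an asymptotically flat black hole.

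## I. INTRODUCTION

Matter in contact with a black hole usually falls in, and only special stresses can keep it at rest. For $p_r=w\rho$, Bronnikov and Zaslavskii showed that regularity of the horizon leaves a discrete set of values of $w$ [1], also without spherical symmetry [2]. Maeda and Martínez treated linear relations in any dimension and for horizons of finite smoothness [3].

Nonlinear equations of state were considered by Zaslavskii [4]. He concluded that a perfect fluid must be asymptotically linear with a discrete slope, the order of the horizon being free. He also concluded that generic anisotropic matter may have any equation of state but requires a simple horizon. Ref. [5] later remarked that matter with $\rho+p_r=0$ on the horizon is compatible with all orders, in more than a dozen ways that were not listed. These nonlinear results come from the leading terms of expansions. They leave open the question: given an equation of state, does a solution exist, and how many are there? We answer it below, and the answer modifies both conclusions of [4].

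We use the metric
$$ds^2=-A\,dt^2+\frac{du^2}{A}+r^2d\Omega_d^2,\qquad d\ge2,\tag{1}$$
where $d=2$ corresponds to four dimensions. We set $8\pi G=1$ and count a cosmological constant as matter. Put $y=r'/r$, where a prime means $d/du$, and
$$Q=\rho+p_r,\qquad \Delta=p_\perp-p_r,\qquad S=\frac{(d-1)\rho+p_r+d\,p_\perp}{d}.\tag{2}$$
The Einstein equations and the conservation law are
$$y'+y^2=-\frac{Q}{dA},\tag{3}$$
$$p_r'=d\,y\Delta-\frac{A'}{2A}Q,\tag{4}$$
$$A''+d\,yA'=2S,\tag{5}$$
$$\frac d2\left[A'y+(d-1)Ay^2\right]-p_r=\frac{d(d-1)}{2r^2}.\tag{6}$$
Denote the left side of (6) by $C$. Equations (3)–(5) and the identity $d\,S=(d-1)Q+2p_r+d\,\Delta$ give $C'=-2yC$. So $r^2C$ is constant, and it suffices to impose (6) on the horizon.

The horizon is at $u=0$, and values there carry the index $h$. We call it regular of order $n$ if the metric and the state of the matter are $C^\infty$ up to $u=0$, with $r_h>0$, $A>0$ for $u>0$, and $A\sim u^n$. This includes the analytic horizons of [4]. With one exception, noted in Sec. IV, all such solutions will turn out to be analytic.

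## II. EQUATION OF STATE AND BEHAVIOR NEAR THE HORIZON

We take the equation of state to be any real-analytic curve $s\mapsto(\rho,p_r,p_\perp)$ along which $\rho$ and $p_r$ are not both constant. The point $s=0$ is the state on the horizon. The curve may be singular, so fractional powers such as $p_r-p_{rh}\propto(\rho-\rho_h)^{3/2}$ are included. Every analytic solution traces out an analytic curve, since one can take $s=u$.

By *hair* we mean a regular solution with smooth $s(u)$ and
$$s=s_\nu u^\nu+\dots,\qquad s_\nu\ne0,\quad \nu=1,2,\dots$$
If instead $s\equiv0$, then (4) gives $y\Delta_h=0$. This leaves only Schwarzschild–(anti-)de Sitter metrics and products with constant $r$.

Equation (3) gives the known condition $Q_h=0$ [6]. Put $\xi=p_r+\rho_h$. For $f=\xi,Q,\Delta,S$, let $f_i$ be the coefficient of $s^i$ and $\operatorname{ord}f$ the order of the zero at $s=0$. Define
$$e=\min(\operatorname{ord}\xi,\operatorname{ord}Q),\qquad \mu=\frac{Q_e}{\xi_e}=1+\frac1{w_h},\qquad w_h=\lim_{s\to0}\frac{dp_r}{d\rho}.\tag{7}$$
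Infinite values of $\mu$ and $w_h$ are allowed. If the pressures are analytic functions of $s=\rho-\rho_h$, then $e=1$.

The metric is unchanged by $u\to cu$, $A\to c^2A$, $t\to t/c$. For $n=1$ we use this freedom to set $A'_h=1$. Then (6) gives
$$\theta\equiv y_h=\frac{d-1}{r_h^2}-\frac{2\rho_h}{d}.\tag{8}$$
If $\rho_h>0$, this vanishes at one radius $r_*$. For $n\ge2$, Eqs. (5) and (6) give
$$\rho_h>0,\qquad r_h=r_*,\qquad S_h=\tfrac12A_h''\ge0,\qquad \Delta_h=S_h+\frac{2\rho_h}{d}>0.\tag{9}$$

To prove existence we use the classical argument of Briot and Bouquet [7]. Consider a system
$$z\frac{dY}{dz}=F(z,Y),\qquad F(0,Y_0)=0,\qquad M=\partial_YF(0,Y_0),\tag{10}$$
with $F$ analytic. For a series $Y=\sum Y_iz^i$, it expresses $(i-M)Y_i$ through the earlier coefficients.

Suppose a formal solution is given. Subtract its terms up to an order $i>\|M\|+1$ and call the remainder $z^iW$. Then $z\,dW/dz+(i-M)W=R(z,W)$, where $R$ and $\partial_WR$ are $O(z)$. For bounded $W$ this is equivalent to
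$$W(z)=\int_0^1\tau^{\,i-1-M}R\big(\tau z,W(\tau z)\big)\,d\tau .$$
The right side is a contraction, both for holomorphic functions on a small disc and for continuous functions on a short interval. We obtain the following.

**Lemma.** *Every formal solution of (10) converges, and its sum is the only smooth solution with that Taylor series. If no eigenvalue of $M$ is a positive integer, there is exactly one smooth solution with $Y(0)=Y_0$, and it depends continuously on parameters.*

## III. ISOTROPIC CASE

Let $\Delta\equiv0$, or more generally $\operatorname{ord}\Delta\ge e$. Then $\Delta_h=0$, and (9) excludes $n\ge2$.

For any simple horizon, multiplying (4) by $u$ gives
$$\left(e\nu\,\xi_e+\tfrac12Q_e\right)s_\nu^e\,u^{e\nu}+O(u^{e\nu+1})=d\,uy\Delta .\tag{11}$$
In the present case the right side is $O(u^{e\nu+1})$. Hence $\xi_e\neq0$ and $\mu=-2e\nu$, that is,
$$w_h=-\frac1{2k+1},\qquad k=e\nu.\tag{12}$$

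For the converse, put $A=u\hat A$ and $B=A'$. Equations (3)–(5) become
$$\begin{aligned}uB'&=u(2S-d\,yB),&u\hat A'&=B-\hat A,\\ us'&=\frac{d\,uy\Delta-BQ/(2\hat A)}{d\xi/ds},&uy'&=-uy^2-\frac{Q}{d\hat A}.\end{aligned}\tag{13}$$
Whenever $\xi_e\ne0$ and $\operatorname{ord}\Delta\ge e-1$, this has the form (10) at $(B,\hat A,s,y)=(1,1,0,\theta)$. The matrix $M$ is triangular, with diagonal
$$0,\quad-1,\quad-\frac{\mu}{2e},\quad0.$$
Under (12) the third entry is $\nu$. Since $\operatorname{ord}\Delta\ge e$, the right side of the equation for $s$ is divisible by $s$. The recursion therefore gives $s_1=\dots=s_{\nu-1}=0$, leaves $s_\nu$ free, and determines all other coefficients. The Lemma gives convergence.

**Result 1.** *If $\operatorname{ord}\Delta\ge e$, hair exists if and only if the horizon is simple and (12) holds. There is then exactly one solution for each $r_h>0$ and each $s_\nu\ne0$, and it is analytic.*

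## IV. ANISOTROPIC CASE: SIMPLE HORIZONS

Now let $\operatorname{ord}\Delta<e$ and $n=1$.

Suppose first that $\theta=0$. Then (3) gives $y=O(u^{e\nu})$, so (11) again forces (12). Conversely, assume (12) and substitute $s=u^\nu\hat s$, $y=u^k\hat y$. The last two equations of (13) become
$$u\hat s'=\nu\Big(\frac B{\hat A}-1\Big)\hat s+O(u),\qquad u\hat y'=-k\hat y-\frac{Q_e\hat s^e}{d\hat A}+O(u).$$
The remainders are analytic near $\hat s=s_\nu\neq0$. We take $\hat y(0)=-Q_es_\nu^e/(dk)$. The eigenvalues are $0,-1,0,-k$, so each $s_\nu\ne0$ gives one analytic solution.

Suppose next that $\theta\ne0$. The right side of (11) has order exactly $\nu\operatorname{ord}\Delta+1$, and this must be at least $e\nu$. Hence
$$\nu=1,\qquad\operatorname{ord}\Delta=e-1,\qquad \left(e\xi_e+\tfrac12Q_e\right)s_1=d\,\theta\Delta_{e-1}.\tag{14}$$
In particular $\mu\ne-2e$. The amplitude of the hair is now fixed by the radius of the horizon.

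If $\xi_e\ne0$, system (13) applies. It has a unique analytic solution unless $-\mu/(2e)$ is an integer $m\ge2$. In that case $s_m$ drops out of the equation for $s$ at order $u^m$. What remains is a condition
$$\Omega_m(\theta)=0,$$
where $\Omega_m$ is the coefficient of $u^m$ on the right side of that equation, computed with $s_m=0$. It is a polynomial in $\theta$, obtained from the first $m-1$ steps of the recursion. If it vanishes, $s_m$ is free and the Lemma applies.

There remains $\xi_e=0$, that is, $w_h=0$. With $s=u\hat s$, Eq. (4) reads
$$u^{1-e}\frac{d\xi}{ds}\,(\hat s+u\hat s')=\hat s^{\,e-1}\Big(d\,y\Delta_{e-1}-\frac{BQ_e}{2\hat A}\hat s\Big)+O(u).$$
The factor in front of the bracket on the left is $O(u)$. The right side has a nonzero $\hat s$-derivative at $u=0$, $\hat s=s_1$. At each order, therefore, the other three equations of (13) determine the coefficients of $B,\hat A,y$, and this one determines that of $\hat s$. So a formal solution exists.

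If $\xi\equiv0$, the last equation is algebraic; we solve it for $\hat s$ and use the Lemma. Otherwise the system has the form $u^qY'=\Phi(u,Y)$, with $q$ a positive integer and $\Phi$ analytic. By the theorem of Kuznetsov and Malgrange [8], every formal power series solution of such a system is the Taylor series of a $C^\infty$ solution. This is the one case in which we do not claim analyticity or uniqueness.

**Result 2.** *If $\operatorname{ord}\Delta<e$, a simple horizon carries hair exactly in the following cases.*

1. *$\theta=0$ and (12) holds. There is one analytic solution for each $s_\nu\ne0$.*
2. *$\theta\ne0$, $\operatorname{ord}\Delta=e-1$, and $-\mu/(2e)$ is not a positive integer. For $w_h\ne0$ the solution with given $r_h$ is unique and analytic.*
3. *$\theta\ne0$, $\operatorname{ord}\Delta=e-1$, $-\mu/(2e)=m\ge2$ is an integer, and $\Omega_m(\theta)=0$. There is a one-parameter family of analytic solutions.*

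## V. ANISOTROPIC CASE: DEGENERATE HORIZONS

Let $n\ge2$, so that (9) holds. With $x=\ln(r/r_h)$, Eq. (6) becomes
$$\xi=\frac d2\left[A'x'+(d-1)Ax'^2\right]+\rho_h\big(1-\exp(-2x)\big).$$
If $x$ vanished to all orders in $u$, so would $\xi$ and, by (3), $Q$. This is impossible for hair. Hence $x=c\,u^k+\dots$ with $c\ne0$ and an integer $k\ge1$, and
$$\xi=(2\rho_h+dkS_h)\,c\,u^k+\dots\tag{15}$$
The coefficient is nonzero by (9). Thus $a=\operatorname{ord}\xi$ is finite and $k=a\nu$.

By (5), $b=\operatorname{ord}S$ is also finite, and
$$n=2+jk,\quad j=\frac ba,\qquad A=\frac{2S}{n(n-1)}\,u^2\,[1+O(u)].\tag{16}$$
In particular $S>0$ just outside the horizon. Equation (3) gives $Q=-dA\,[k(k-1)c\,u^{k-2}+O(u^{k-1})]$. Combining this with (15) and (16), we find
$$\Gamma\equiv-\lim_{s\to0}\frac{Q}{\xi S}=\Gamma_k\equiv\frac{2d\,k(k-1)}{(jk+1)(jk+2)(2\rho_h+dkS_h)}.\tag{17}$$
The left side depends on the equation of state alone. The right side increases strictly with $k\geq1$, both for $j=0$ and for $j>0$ (when $S_h=0$). So the equation of state determines $k$ and $n$.

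We now show that no further conditions arise at higher orders. Assume $\rho_h>0$ and (17), and choose $s_\nu$ with $S_bs_\nu^b>0$. Then $e=a$ and $\mu=-\Gamma S_h$, which vanishes unless $n=2$. Put $z=u^\nu$, $\mathcal D=u\,d/du$, and
$$s=z\hat s,\qquad A=u^2z^b\hat A,\qquad A'=uz^b\hat B,\qquad y=z^a\hat y/u .$$
By the above, any hair has this form with smooth hatted functions. Equations (3)–(5) become
$$\begin{aligned}
\mathcal D\hat A&=\hat B-n\hat A,\\
\mathcal D\hat B&=-(n-1)\hat B+2S_b\hat s^b+O(z),\\
\mathcal D\hat y&=-(k-1)\hat y+\frac{\Gamma\xi_aS_b\hat s^{a+b}}{d\hat A}+O(z),\\
\mathcal D(\xi_a\hat s^a)&=-\Big(k+\frac{\mu\hat B}{2\hat A}\Big)\xi_a\hat s^a+d\,\Delta_h\hat y+O(z).
\end{aligned}\tag{18}$$
The remainders are analytic in $z$ and the unknowns near $\hat s\neq0$, $\hat A\ne0$.

At $z=0$ the first, second and fourth right sides vanish for
$$\hat s=s_\nu,\qquad \hat A=\frac{2S_bs_\nu^b}{n(n-1)},\qquad\hat B=n\hat A,\qquad \hat y=\frac{(k+\mu)\xi_as_\nu^a}{d\,\Delta_h}.$$
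The third then vanishes if $(k-1)(k+\mu)=\frac12n(n-1)\Gamma\Delta_h$, which is (17). We also note that
$$k+\mu=\frac{k(2\rho_h+dS_h)}{2\rho_h+dkS_h}>0 .$$

To find the eigenvalues $\omega$ of the linearized system, let $\delta_A,\delta_B,\delta_y,\delta_\xi$ be relative variations of $\hat A,\hat B,\hat y,\hat s^a$, proportional to $u^\omega$. They obey
$$\begin{aligned}
(\omega+n)\delta_A&=n\delta_B,\\
(\omega+n-1)\delta_B&=(n-1)j\,\delta_\xi,\\
(\omega+k-1)\delta_y&=(k-1)\left[(j+1)\delta_\xi-\delta_A\right],\\
(\omega+k+\mu)\delta_\xi&=(k+\mu)\delta_y-\mu(\delta_B-\delta_A).
\end{aligned}$$
Suppose that there is a nonzero solution with $\omega>0$.

For $j=0$ we get $\delta_A=\delta_B=0$, and then $(\omega+k-1)(\omega+k+\mu)=(k-1)(k+\mu)$. This is impossible, since $k+\mu>0$.

For $j>0$ we have $\mu=0$, and elimination gives
$$\frac{(\omega+k-1)(\omega+k)}{k}=(k-1)\left\{1+j\left[1-\frac{n(n-1)}{(n+\omega)(n-1+\omega)}\right]\right\}.$$
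The left side exceeds $(k-1)(1+2\omega/k)$. The square bracket is at most $\omega/n+\omega/(n-1)<2\omega/(jk)$. So the right side does not exceed $(k-1)(1+2\omega/k)$, a contradiction.

Hence no eigenvalue is positive, and the Lemma gives exactly one smooth solution, which is analytic. The constraint (6) holds with $r_h=r_*$. The value of $|s_\nu|$ can be removed by the rescaling of Sec. II.

**Result 3.** *Consider either half, $s>0$ or $s<0$, of the equation of state. It gives hair on a degenerate horizon if and only if $\rho_h>0$, $S>0$ on that half near $s=0$, $a=\operatorname{ord}\xi$ is finite, and $\Gamma=\Gamma_k$ for a positive integer multiple $k$ of $a$. The solution is then unique and analytic. Its horizon has radius $r_*$ and order $n=2+jk$, and $r-r_h\sim u^k$.*

In four dimensions $S_h=p_{\perp h}$. A double horizon has $p_{\perp h}>0$, and (17) becomes
$$w_h=-\frac{\rho_h+k\,p_{\perp h}}{\rho_h+k^2p_{\perp h}}.\tag{19}$$
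A horizon of higher order has $p_{\perp h}=0$ and $w_h=-1$, and the condition falls on the nonlinear terms:
$$\lim_{s\to0}\frac{\rho_h(\rho+p_r)}{(p_r+\rho_h)\,p_\perp}=-\frac{2k(k-1)}{(jk+1)(jk+2)}.\tag{20}$$

The construction (18) also works if (17) holds with any real $k>1$, with $z=u^{k/a}$ as the variable in the Lemma. It gives $r-r_h\sim u^k$ and a bounded $A''$. The curvature in a parallelly propagated frame involves $r''$ [3], so it is bounded precisely when $k\ge2$. Thus equations of state lying between the discrete values (17) still have solutions, but with horizons that are not smooth.

## VI. DOUBLE HORIZONS WITHOUT SPHERICAL SYMMETRY

We now take $d=2$ and drop spherical symmetry. The method is the order-by-order analysis of deformations of an extremal horizon, developed for vacuum and electrovacuum in [9,10].

Consider an analytic static metric with a double horizon whose cross-section is compact, connected and orientable. In Gaussian null coordinates,
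$$ds^2=-N^2dv^2+2\,dv\,\varpi+q_{IJ}\,d\phi^Id\phi^J,\qquad N=u\sqrt F,\quad\varpi=du+u\beta_Id\phi^I,$$
with $F>0$. The spatial metric is $g=\varpi^2/N^2+q$.

The matter is at rest, with stress $p_\perp g-\Delta\,V\otimes V$, where $V$ is a unit vector. We assume that $\rho$ and $p_\perp$ are analytic functions of $p_r$, with $Q_h=0$, $\rho_h>0$ and $p_{\perp h}>0$. As in the spherical case, $\xi$ and the components of $V$ along the cross-sections are analytic and vanish at $u=0$. Thus the preferred direction of the matter is normal to the horizon.

Staticity means $d(\varpi/N^2)=0$, which gives $\beta_I=\partial_I\ln F$ at $u=0$. It also implies that the unit field $N\partial_u$ has acceleration $-E_I\ln N$, where $E_I=\partial_I-u\beta_I\partial_u$. The conservation law is
$$\nabla p_\perp+(\rho+p_\perp)\nabla\ln N-\Delta\nabla_VV-N^{-1}\operatorname{div}(N\Delta V)\,V=0 .$$
Its component along $E_I$ at $u=0$ is $2\Delta_hE_I\ln N=-\Delta_h\partial_I\ln F=0$. Since $\Delta_h>0$, on the horizon $F$ is a constant $h^2$ and $\beta_I=0$.

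Hence $E_I\ln N=O(u)$, and $\nabla N/|\nabla N|^2$ is analytic and transverse at $u=0$. Its flow gives analytic coordinates of Israel's type [11]:
$$ds^2=-N^2dt^2+\frac{dN^2}{N^2H^2}+q_{IJ}(N,\phi)\,d\phi^Id\phi^J,\qquad H|_{N=0}=h .$$

Let $\partial=N\partial_N$ and $\chi_{IJ}=\frac12H\partial q_{IJ}$, with trace $\chi$. Let $D$ and $K$ be the connection and Gaussian curvature of $q$, and let a circle denote the traceless part. Write $V_n$ and $V_I$ for the components of $V$ normal and tangent to $N=\text{const}$. The Einstein equations include
$$\begin{aligned}
H\partial H+H^2+H\chi&=S,\\
-H\partial\chi-\chi_{IJ}\chi^{IJ}+H\chi-HD^2H^{-1}&=Q+\Delta V_IV^I,\\
-K+\tfrac12(\chi^2-\chi_{IJ}\chi^{IJ})+H\chi&=p_r+\Delta V_IV^I,\\
(H\partial+H+\chi)(\chi^I{}_J)^\circ+H(D^ID_JH^{-1})^\circ&=\Delta(V^IV_J)^\circ,\\
D^J\chi_{IJ}-D_I(\chi+H)&=-\Delta V_nV_I .
\end{aligned}\tag{21}$$
At $N=0$ they give $h^2=p_{\perp h}$ and $K=\rho_h$. So the horizon metric $q^{(0)}$ is that of a round sphere.

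Suppose that all Taylor coefficients in $N$ of $H,q,\xi,V_I$ below order $k$ are rotationally invariant. Write the non-invariant parts of the $k$-th coefficients of $H$, $q$ and $\xi$ as
$$h\eta,\qquad 2xq^{(0)}+\psi,\qquad h^2\zeta,$$
with $\psi$ traceless. Lower orders contribute only invariant terms to (21) at order $N^k$, so these parts obey linear homogeneous equations.

The fourth equation gives $h^2k(k+1)\psi=2(DD\eta)^\circ$. The variation of $K$ is $-(D^2+2\rho_h)x+\frac12D^ID^J\psi_{IJ}$, and on the sphere
$$D^ID^J(D_ID_J\eta)^\circ=\tfrac12D^2(D^2+2\rho_h)\eta .$$
Project on spherical harmonics of degree $\ell\ge1$, and put
$$\lambda=\ell(\ell+1)\frac{\rho_h}{p_{\perp h}},\qquad Z=(\ell-1)(\ell+2)\frac{\rho_h}{p_{\perp h}},\qquad\sigma=\Big(\frac{dS}{dp_r}\Big)_h=\frac\mu2+\Big(\frac{dp_\perp}{dp_r}\Big)_h .$$
The first three equations of (21) give
$$\begin{aligned}
(k+2)\eta+2kx-\sigma\zeta&=0,\\
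\lambda\eta+2k(k-1)x+\mu\zeta&=0,\\
\frac{\lambda Z}{2k(k+1)}\,\eta+(Z-2k)x+\zeta&=0 .
\end{aligned}$$
Their determinant, multiplied by $k+1$, is
$$\begin{aligned}P_{k\ell}={}&2k(k+1)\big[(k+2)(k-1)-\lambda\big]-2\sigma\lambda\big[Z-k(k+1)\big]\\&+\mu\big[\lambda Z-(k+1)(k+2)(Z-2k)\big].\end{aligned}\tag{22}$$
If $P_{k\ell}\ne0$ for all $\ell\ge1$, then $\eta$, $x$, $\zeta$ and $\psi$ vanish. The last equation of (21) then removes the $k$-th coefficient of $V_I$. By induction and analyticity the solution is spherically symmetric, and $du=dN/H$ brings it to the form (1).

Each equation $P_{k\ell}=0$ fixes one value of $\sigma$, unless $Z=k(k+1)$. In that case
$$P_{k\ell}=2k(k+1)(\mu-2)\left(1+\frac{\rho_h}{p_{\perp h}}\right),$$
which vanishes only for $\mu=2$, that is, $w_h=1$.

**Result 4.** *If $P_{k\ell}\ne0$ for all $k,\ell\ge1$, every solution of this section is spherically symmetric near the horizon. It is either $AdS_2\times S^2$ with constant matter or a solution of Result 3. For fixed $\rho_h$, $p_{\perp h}$ and $w_h\ne1$, the hypothesis fails for at most countably many values of $(dp_\perp/dp_r)_h$.*

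Some such hypothesis is needed. For the Maxwell field, $\mu=0$, $\sigma=-1$ and $p_{\perp h}=\rho_h$, and (22) vanishes at $k=\ell\pm1$. These are the known exponents of the extremal Reissner–Nordström horizon [10]. The Majumdar–Papapetrou metrics provide analytic nonspherical solutions in this case [12].

## VII. MATCHING TO THE VACUUM

We return to (1) and ask when the hair can end at a finite radius. Let $\rho_h>0$, and let $\rho$ and $p_\perp$ be analytic functions of $p_r$ near the interval $[-\rho_h,0]$. Assume $Q_h=0$, $Q>0$ on $(-\rho_h,0]$, and $S\ge0$, as the strong energy condition requires.

By a *shell* we mean hair in which $p_r$ stays in this interval until it reaches zero, at some $u=u_s$. Beyond $u_s$ there is an asymptotically flat vacuum region, with no surface layer.

Suppose a shell exists. By (3), $r''\le0$, and since $r\to\infty$ we have $y>0$. By (5), $r^dA'$ does not decrease, so $A'>0$ for $u>0$. When $p_r$ first reaches a given value in $(-\rho_h,0]$, it has $p_r'\ge0$, and (4) gives $\Delta>0$ there. Also $\Delta_h=S_h+2\rho_h/d>0$.

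Conversely, let $\Delta>0$ on $[-\rho_h,0]$, and hence on $[-\rho_h,\delta]$ for some $\delta>0$. Measure $u$ in units of $r_h$ and normalize $A'_h=1$. The right sides of (3) and (5) acquire a factor $\epsilon=r_h^2$, Eq. (4) is unchanged, and $y_h=d-1-2\epsilon\rho_h/d$. Since $\mu\ge0$, system (13) has no positive eigenvalue. Its solution therefore depends continuously on $\epsilon$, including at $\epsilon=0$.

At $\epsilon=0$,
$$y=\frac{d-1}{1+(d-1)u},\qquad A'=[1+(d-1)u]^{-d}.$$
By (14), $p_r$ initially increases. It cannot return to $-\rho_h$, since (4) gives $p_r'>0$ there. If it stayed below $\delta$ forever, we would have $p_r'\ge c_1y-c_2A'/A$ with positive constants $c_1,c_2$. This is impossible, because $\int^\infty y\,du$ diverges while $\int^\infty(A'/A)\,du$ converges. So $p_r$ reaches $\delta$ at finite $u$.

By continuity, for small $\epsilon>0$ the pressure has a first zero $u_s$, with $y>0$ and $A'>0$ up to that point. Continue the solution beyond $u_s$ in vacuum, keeping $A,A',r,r'$ continuous. The constraint (6) is preserved because $p_r(u_s)=0$. Outside, $r$ grows linearly and $r^dA'$ is a positive constant. This is the Schwarzschild–Tangherlini metric with positive mass.

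**Result 5.** *Under the above assumptions, a shell exists if and only if $p_\perp>p_r$ on the whole interval $[-\rho_h,0]$. It then exists for every sufficiently small $r_h$.*

An example in four dimensions is
$$p_r=-\rho_h+w(\rho-\rho_h),\qquad p_\perp=c\rho,\qquad 0<w\le1,\quad0<c\le1 .$$
This matter obeys the dominant and strong energy conditions, and both derivatives of pressure with respect to density lie in $(0,1]$.

## VIII. COMPARISON WITH EARLIER CONDITIONS

For a perfect fluid, Result 1 confirms the asymptotic linearity and the slope $-n/(n+2k)$ of [4] at $n=1$, and shows that they are sufficient. No other $n$ occurs. That $n>2$ needs anisotropy was noticed in [5].

For anisotropic matter the equation of state is restricted even on a simple horizon. Let $\Delta_h\ne0$ and $r_h'\ne0$, as in [4]. Then (14) requires $e=1$. So in a law $p_r+\rho_h\propto(\rho-\rho_h)^\alpha$, either $\alpha$ or $1/\alpha$ must be an integer. Moreover, $w_h=-1/3$ is forbidden, and $w_h=-1/5,-1/7,\dots$ require $\Omega_m(\theta)=0$.

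The exclusion of degenerate horizons in [4] treats $\rho-\rho_h$ and $\rho+p_r$ as having the same order, which fails when $w_h=-1$. Take $Q\propto\xi^n$ and $S\propto\xi^{n-2}$ with positive coefficients, and $\rho_h>0$. Result 3 gives a horizon of any order $n\geq2$ with $\Delta_h$, $r_h'$ and $r_h''$ all nonzero.

The value $k=1$ in (17) contains the vacuum fluid $p_r\equiv-\rho$, long known to allow any order [1]. It is the only possibility if the null energy condition holds and $r\to\infty$, because then $r'_h>0$. The values $k\ge2$ have $r_h'=0$. Metrics of this type were discussed in [13].

Finally, a linear fluid mixed with a noninteracting vacuum fluid has $w=-1/(k+1)$ on a double horizon [1]. Equation (19) reduces to this if one formally sets $\Delta_h=0$. The dependence of (19) on $p_{\perp h}/\rho_h$ comes from the term $y\Delta$ in (4), which lets the variation of $r$ drive the matter at leading order.

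## IX. CONCLUSION

For an arbitrary analytic equation of state, the regular static spherical hair is exhausted by the following cases.

| Horizon | Case | Condition | Solutions |
|---|---|---|---|
| $n=1$ | $\operatorname{ord}\Delta\ge e$, or $r_h=r_*$ | Eq. (12) | one parameter for given $r_h$ |
| $n=1$ | $\operatorname{ord}\Delta=e-1$, $r_h\ne r_*$ | $-\mu/(2e)$ not a positive integer | unique for given $r_h$ if $w_h\ne0$ |
| $n=1$ | $\operatorname{ord}\Delta=e-1$, $r_h\ne r_*$ | $-\mu/(2e)=m\ge2$ an integer, $\Omega_m(\theta)=0$ | one parameter for given $r_h$ |
| $n=2+jk$ | $\rho_h>0$, $S>0$, $r_h=r_*$ | Eq. (17), $k$ a multiple of $a$ | unique on each admissible half |

In words, a perfect fluid has discrete hair and simple horizons only. Generic anisotropic matter has continuous hair on simple horizons and discrete hair on degenerate ones. On a four-dimensional double horizon this discrete condition holds, for generic matter, without assuming any spatial symmetry.

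We have not decided whether the series converge when $w_h=0$, classified all horizons of finite smoothness, or constructed nonspherical solutions at general zeros of (22). The dynamical stability of the shells of Sec. VII is also open.
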